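# A short proof that signature classifies invertible Hermitian block Toeplitz matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Suijlekom computed the $K_0$-invariants of the Toeplitz operator system by showing that the invertible Hermitian block Toeplitz matrices of each signature form a path-connected set. We prove this in about a page of linear algebra. The proof applies to every real linear space of Hermitian matrices that contains the scalar Hermitian Toeplitz matrices. We also give short elementary proofs of his results on graph and Fejér–Riesz operator systems.

## 1. Introduction

The main theorem of [5] is the following.

**Theorem A** ([5, Theorem 3.1]). *Let $n,m\ge1$, and consider the invertible Hermitian block Toeplitz matrices $(T_{j-k})_{j,k=1}^n$ with $T_j\in M_m(\mathbb C)$. For all $p,q\geq 0$ with $p+q=nm$, those of signature $(p,q)$ form a nonempty path-connected set. Hence there are exactly $nm+1$ path components.*

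**Previous work.** To my knowledge, the only previous proof for general $m$ is the one in [5]. It parametrizes the matrices by Krylov matrices over $U(p,q)$, following Freund and Huckle, and then shows that the parameter space is connected. This uses Witt's extension theorem, a characterization of $m$-cyclic matrices, Remmert's proper mapping theorem, a stratification of analytic sets, and Sard's theorem.

For $m=1$, a second argument is sketched at the end of [5, §3]. It rests on Brockett's classification of real rational functions by the Cauchy index [1]. Its extension to blocks is left open there.

**What is new.** We prove a stronger statement, in which blocks do not appear and which allows induction on single rows.

**Theorem B.** *Let $L$ be a real linear space of Hermitian $N\times N$ matrices. Suppose that $L$ contains all real Hankel matrices, or that $L$ contains all Hermitian Toeplitz matrices. Then, for each signature, the invertible elements of $L$ with that signature form a nonempty path-connected set.*

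**Theorem B implies Theorem A.** Cut a scalar Toeplitz matrix $(t_{a-b})$ of size $nm$ into $m\times m$ blocks. Block $(j,k)$ is $(t_{(j-k)m+\alpha-\beta})_{\alpha,\beta}$, which depends only on $j-k$. So the space of Hermitian block Toeplitz matrices contains all Hermitian Toeplitz matrices of size $nm$, and Theorem B applies to it. ∎

Section 2 proves Theorem B using only Schur complements, Sylvester's law of inertia and one change of basis. Sections 3 and 4 give the $K$-theoretic consequences and the other three classification theorems of [5]. They are not needed for Theorem A.

**Credit for the tools.** The congruence between Hankel and Toeplitz forms goes back to Fischer and Frobenius; see [3]. When $L$ is exactly the space of real Hankel matrices, Theorem B is essentially Brockett's theorem. Cell decompositions of such spaces are studied in [4].

An induction by Schur complements is used for graph systems in [5, §5]. It shrinks the off-diagonal part of the last row to zero, which would destroy a Toeplitz or Hankel structure. We instead use the Schur complement as a coordinate. No result of these works is assumed in the proof.

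## 2. Proof of Theorem B

The *index* of a Hermitian matrix is its number of negative eigenvalues. For a real linear space $L$ of Hermitian $N\times N$ matrices, let $L(q)$ be the set of its invertible elements of index $q$. Call $L$ *good* if $L(0),\dots,L(N)$ are all nonempty and connected. These sets are disjoint and open in $L$, so if $L$ is good they are precisely the path components of its set of invertible elements.

Write $H'$ for $H$ with its last row and column deleted. Put $L'=\{H':H\in L\}$ and $L''=(L')'$. The empty matrix counts as invertible of index $0$. Matrix units are denoted $e_{jk}$.

Congruence preserves invertibility and index. For a Hermitian matrix with invertible corner $A$,

$$
\begin{pmatrix}A&B\\B^*&D\end{pmatrix}\quad\text{is congruent to}\quad A\oplus(D-B^*A^{-1}B). \tag{1}
$$

The last summand is the *Schur complement* of $A$.

**Lemma.** *Let $N\ge2$. Suppose that $L$ contains*

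$$
E=e_{NN},\qquad F=e_{N-1,N}+e_{N,N-1},\qquad\text{and some } G \text{ with } G'=e_{N-1,N-1}.
$$

*If $L'$ is good and $L''(0),\dots,L''(N-2)$ are nonempty, then $L$ is good.*

*Proof.* Fix $0\le q\le N$.

*Step 1: a dense subset of $L(q)$ has at most two pieces.* The polynomial $\det H'$ is not identically zero on $L$, because $L'$ is good. So the matrices with $H'$ invertible are dense in the open set $L(q)$. For such $H$, let $s(H)\in\mathbb R$ be the Schur complement of $H'$. By (1), this dense subset is the union of

$$
\begin{aligned}
U_+&=\{H\in L: H'\in L'(q),\ s(H)>0\},\\
U_-&=\{H\in L: H'\in L'(q-1),\ s(H)<0\}.
\end{aligned}
$$

Write $L=L_0\oplus\mathbb RE$, where $L_0=\{K\in L:K_{NN}=0\}$. Since $s(K+tE)=s(K)+t$, we may use $s$ in place of $t$ as the last coordinate. This gives homeomorphisms

$$
U_+\cong\{K\in L_0:K'\in L'(q)\}\times(0,\infty)\cong L'(q)\times W\times(0,\infty),
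$$

where $W$ is the kernel of the linear surjection $L_0\to L'$. Likewise $U_-\cong L'(q-1)\times W\times(-\infty,0)$.

Thus $U_+$ is nonempty and connected for $q<N$, and $U_-$ is nonempty and connected for $q>0$. If $q=0$ or $q=N$, the other piece is empty and we are done.

*Step 2: for $0<q<N$, a segment in $L(q)$ joins the two pieces.* Choose $H\in L$ with $H''\in L''(q-1)$, and let $S$ be the $2\times2$ Schur complement of $H''$ in $H$.

For real $t$, adding $tG$ to $H$ adds $t$ to $S_{11}$. Adding $tF$ adds $t$ to $S_{12}$ and fixes $S_{11}$. Neither operation changes $H''$. Applying them in this order, we may arrange that

$$
S_{11}=0,\qquad S_{12}\ne0 .
$$

Then $\det S=-|S_{12}|^2<0$, so $S$ is invertible of index $1$, and $H\in L(q)$ by (1). Hence $H+tG\in L(q)$ for all small $|t|$. By (1) again, $(H+tG)'$ is congruent to $H''\oplus(t)$. So this segment lies in $U_+$ for $t<0$ and in $U_-$ for $t>0$.

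The union of $U_+$, $U_-$ and the segment is connected and dense in $L(q)$. Therefore $L(q)$ is connected. ∎

**The Hankel case.** For $2\le r\le 2N$, let $J_r$ have ones on the antidiagonal $j+k=r$ and zeros elsewhere. These matrices span the real Hankel matrices. We show by induction on $N$ that every $L$ containing them is good.

For $N\le1$ this is clear. For $N\ge 2$, the spaces $L'$ and $L''$ contain the real Hankel matrices of their sizes, so they are good. The Lemma now applies with

$$
E=J_{2N},\qquad F=J_{2N-1},\qquad G=J_{2N-2}.
$$

**The Toeplitz case.** The polynomials $w_j(x)=(x+i)^{j-1}(x-i)^{N-j}$, $1\le j\le N$, vanish to different orders at $-i$, so they are linearly independent. Hence the column vector $w(x)$ equals $C(1,x,\dots,x^{N-1})^{\mathsf T}$ for an invertible matrix $C$. For real $x$,

$$
\sum_{r=2}^{2N}x^{r-2}\,CJ_rC^*=w(x)w(x)^*=\Big((x+i)^{N-1+(j-k)}(x-i)^{N-1-(j-k)}\Big)_{j,k}.
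$$

The right side is Toeplitz for every real $x$, so each coefficient $CJ_rC^*$ is a Hermitian Toeplitz matrix. If $L$ contains all such matrices, then $C^{-1}L(C^*)^{-1}$ contains every $J_r$ and is good by the Hankel case. By congruence, $L$ is good. This proves Theorem B, and with it Theorem A. ∎

## 3. Consequences for operator systems

For an operator system $\mathcal E$, an element of $M_m(\mathcal E)$ is *nonsingular* if it is invertible over the $C^*$-envelope. As in [5], $\mathcal V_1(\mathcal E,m)$ is the set of path components of the nonsingular elements, and $\mathcal V_0(\mathcal E,m)$ is the set of path components of the Hermitian nonsingular elements. The group $K_0(\mathcal E)$ is the Grothendieck group of $\varinjlim_m\mathcal V_0(\mathcal E,m)$, where the connecting maps are $x\mapsto x\oplus1$ and addition is direct sum.

**Corollary.** *Let $\mathcal E\subseteq M_n(\mathbb C)$ be the Toeplitz operator system, or any operator system containing it. Then signature gives a bijection*

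$$
\mathcal V_0(\mathcal E,m)\cong\{-nm,-nm+2,\dots,nm\}\cong\mathcal V_0(M_n(\mathbb C),m)
$$

*for every $m$, and $K_0(\mathcal E)\cong\mathbb Z$.*

*Proof.* The shift and its adjoint generate the simple algebra $M_n(\mathbb C)$, which is therefore the $C^*$-envelope. The Hermitian part of $\mathcal E\otimes M_m(\mathbb C)$ contains the Hermitian block Toeplitz matrices, so Theorem B applies to it. The index is additive and vanishes on the unit, so it identifies the direct limit with $(\mathbb Z_{\ge0},+)$. ∎

The Lemma also handles graphs. For a finite graph $\Gamma$, let $\mathcal E_\Gamma$ consist of the matrices whose off-diagonal entries vanish outside the edges of $\Gamma$. Here nonsingular means invertible as a matrix [5, §5].

**Theorem C** ([5, Theorem 5.1]). *Let the components of $\Gamma$ have $n_1,\dots,n_c$ vertices. The signatures of the corresponding diagonal blocks give a bijection*

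$$
\mathcal V_0(\mathcal E_\Gamma,m)\cong\prod_{j=1}^c\{-n_jm,-n_jm+2,\dots,n_jm\}.
$$

*Consequently $K_0(\mathcal E_\Gamma)\cong\mathbb Z^c$.*

*Proof.* The system is a direct sum over the components, so assume that $\Gamma$ is connected. Then $M_m(\mathcal E_\Gamma)$ is again the system of a connected graph, obtained by replacing vertices with $m$-cliques and edges with complete bipartite graphs. So it suffices to show that the Hermitian part $L$ of $\mathcal E_\Gamma$ is good.

We use induction on the number $N$ of vertices; the case $N=1$ is clear. Label a leaf of a spanning tree $N$, and label its neighbour in the tree $N-1$. Then $L$ contains $E$, $F$ and $G=e_{N-1,N-1}$. The space $L'$ is good because $\Gamma-N$ is connected, and $L''$ contains all real diagonal matrices. The Lemma applies. ∎

## 4. The Fejér–Riesz system

For $n\ge2$, let $\mathcal F_n=\operatorname{span}\{z^k:|k|<n\}\subset C(S^1)$. Here nonsingular means invertible at every point of $S^1$ [5, §4].

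**Theorem D** ([5, Theorems 4.7 and 4.3]).

*(a) The winding number of the determinant gives a bijection $\mathcal V_1(\mathcal F_n,m)\cong\{r\in\mathbb Z:|r|\le m(n-1)\}$.*

*(b) The signature gives a bijection $\mathcal V_0(\mathcal F_n,m)\cong\{-m,-m+2,\dots,m\}$. Consequently $K_0(\mathcal F_n)\cong\mathbb Z$.*

In [5], part (a) is proved by parametrizing generic matrix polynomials. Part (b) is proved using Fredholm theory and Wiener–Hopf factorization.

We prove both parts by splitting off one zero of the determinant and moving it to the origin. Splitting off zeros is the classical way to factor rational matrix functions (see [2]), and zeros are moved to the origin in a scalar example in [6]. To stay inside $M_m(\mathcal F_n)$, we keep a separate degree bound for each column.

**Notation.** Let $d=(d_1,\dots,d_m)\in\mathbb Z_{\ge0}^m$ and $|d|=\sum d_j$. Given $0\ne v\in\mathbb C^m$, choose $k$ with $d_k$ maximal subject to $v_k\ne0$, and rescale $v$ so that $v_k=1$. With $e_k$ the $k$th standard basis vector, put

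$$
g_t=I+t(v-e_k)e_k^*,\qquad b_\mu(z)=\operatorname{diag}(1,\dots,1,z-\mu,1,\dots,1), \tag{2}
$$

where $0\le t\le1$, $|\mu|<1$, and $z-\mu$ is in position $k$. Then $g_0=I$, $g_1e_k=v$ and $\det g_t=1$. Right multiplication by $g_t$ adds to column $k$ multiples of columns $j$ with $d_j\le d_k$.

### Proof of (a)

Let $P_d$ be the set of $m\times m$ matrix polynomials that are invertible on $S^1$ and whose $j$th column has degree at most $d_j$ for each $j$. We show by induction on $|d|$ that every $p\in P_d$ can be joined in $P_d$ to a matrix $\operatorname{diag}(z^{r_1},\dots,z^{r_m})$.

Suppose first that $\det p$ has no zero in the unit disc, as is the case when $d=0$. Then $p(tz)$ joins $p$ to $p(0)$, which can be joined to $I$ in $GL_m(\mathbb C)$.

Otherwise choose $|\lambda|<1$ and $v\neq0$ with $p(\lambda)v=0$, and use (2). The path $pg_t$ stays in $P_d$. Column $k$ of $pg_1$ is nonzero and vanishes at $\lambda$. Hence $d_k\ge1$ and $pg_1=cb_\lambda$ with $c\in P_{d-e_k}$. By induction, deform $c$ to a diagonal matrix $\Delta$ of powers of $z$. Then $\Delta b_{t\lambda}$ joins $\Delta b_\lambda$ to $\Delta b_0$, which has the required form.

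Now take every $d_j=2n-2$. Multiplication by $z^{n-1}$ identifies the nonsingular elements of $M_m(\mathcal F_n)$ with $P_d$, and adds $m(n-1)$ to the winding number.

Suppose that $j\ne k$, $r_j>0$ and $r_k<2n-2$. In coordinates $j,k$, with $R_\theta$ the rotation through $\theta$, the path

$$
\begin{pmatrix}z^{r_j-1}&0\\0&z^{r_k}\end{pmatrix}R_\theta\begin{pmatrix}z&0\\0&1\end{pmatrix}R_\theta^{-1},\qquad 0\le\theta\le\pi/2,
$$

stays in $P_d$ and changes $(r_j,r_k)$ to $(r_j-1,r_k+1)$. So the path component depends only on $\sum r_j$. This sum is the winding number of the determinant, so it is constant along paths. Its possible values are exactly $0,1,\dots,2m(n-1)$. ∎

### Proof of (b)

Let $Q_d$ be the set of continuous functions $a$ from $S^1$ to the invertible Hermitian $m\times m$ matrices such that each entry $a_{jl}$ has Fourier support in $[-d_j,d_l]$. We show by induction on $|d|$ that every $a\in Q_d$ can be joined in $Q_d$ to a constant diagonal matrix. For $d=0$, this follows from Theorem B applied to the space of all Hermitian matrices.

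Let $d\ne0$ and $Z=\{j:d_j=0\}$. The principal submatrix $a_{ZZ}$ is constant, and possibly empty. Moving slightly along $a+tI$, we may assume that it is invertible.

Put $D=\operatorname{diag}(z^{d_j})$, so that $p=Da$ is a matrix polynomial. On $S^1$ the function $\det a$ is real and nonzero, so $\det p$ has winding number $|d|>0$. Hence $p(\lambda)v=0$ for some $|\lambda|<1$ and $v\neq0$. Use (2). We have $d_k\geq 1$, since otherwise $v$ would be supported in $Z$ and would lie in the kernel of $a_{ZZ}$.

The path $g_t^*ag_t$ stays in $Q_d$. At $t=1$ it replaces $p$ by $(Dg_1^*D^{-1})\,p\,g_1$, and the first factor is a polynomial by the choice of $k$. We may therefore assume that column $k$ of $p$ vanishes at $\lambda$. Then, for every $j$,

$$
f_j=\frac{a_{jk}}{z-\lambda}\quad\text{has Fourier support in }[-d_j,\,d_k-1].
$$

Define $c$ on $S^1$ by $a=b_\lambda^*\,c\,b_\lambda$. It is Hermitian and invertible, and agrees with $a$ outside row and column $k$. For $j\ne k$ we have $c_{jk}=f_j$ and $c_{kj}=\overline{f_j}$. By the geometric series,

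$$
c_{kk}=\frac{zf_k}{1-\bar\lambda z}
$$

has no Fourier modes below $-(d_k-1)$. Being real-valued, it has none above $d_k-1$. Thus $c\in Q_{d-e_k}$.

By induction, deform $c$ in $Q_{d-e_k}$ to a constant diagonal matrix $\Delta$. We have $b_\mu^*Q_{d-e_k}b_\mu\subseteq Q_d$ for all $|\mu|<1$. So $a$ is joined in $Q_d$ to $b_\lambda^*\Delta b_\lambda$, and moving $\lambda$ to $0$ joins this to $b_0^*\Delta b_0=\Delta$. The induction is complete.

For $d=(n-1,\dots,n-1)$, the set $Q_d$ consists of all Hermitian nonsingular elements of $M_m(\mathcal F_n)$. The signature of $a(z)$ is independent of $z$ and constant along paths. Constant matrices realize every signature, and those of equal signature are joined by Theorem B. ∎

## References

1. R. W. Brockett, *Some geometric questions in the theory of linear systems*, IEEE Trans. Automat. Control **21** (1976), 449–455.
2. K. Clancey and I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.
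3. I. S. Iohvidov, *Hankel and Toeplitz Matrices and Forms: Algebraic Theory*, Birkhäuser, 1982.
4. W. Manthey, U. Helmke and D. Hinrichsen, *Topological aspects of the partial realization problem*, Math. Control Signals Systems **5** (1992), 117–149.
5. W. D. van Suijlekom, *K-theoretic invariants of the Toeplitz operator system and its dual, and of all graph operator systems*, arXiv:2609.40028 (2026).
6. W. D. van Suijlekom, *K-theoretic invariants of four three-dimensional operator systems*, arXiv:2609.40029 (2026).
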